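\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ls}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Graham Theorem on Siegel Domains]{Graham Theorem on Siegel Domains and Bounded Homogeneous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Graham, a Bergman-harmonic function on the unit ball which is smooth up to the boundary is pluriharmonic. We prove the same statement for bounded functions on every Siegel domain, homogeneous or not, whose closed cone is not the sum of two proper faces. It holds for the Bergman metric, the K\"ahler--Einstein metric and many others. For homogeneous domains the condition on the cone is also necessary. This determines all bounded homogeneous domains, in their Siegel realizations, on which Graham's theorem is true, and shows that it can fail on irreducible ones. On tube domains, $C^1$ regularity suffices, and the metric may be any Hermitian metric comparable to the Kobayashi metric.
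\end{abstract}
\keywords{Invariant harmonic, pluriharmonic, Siegel domain, bounded homogeneous domain, Laplace--Beltrami operator}
\subjclass[2020]{Primary 32A50; Secondary 32M10, 31C10, 35J70}
\maketitle

\section{Introduction}

\noindent Let $g$ be a continuous Hermitian metric on a domain $D$ in a complex vector space. For $u\in C^2(D)$ we write
\[
\Hs_u(X)=\sum_{j,k}u_{j\bar k}X_j\ov{X_k},\qquad \Delta_gu=\sum_{j,k}g^{j\bar k}u_{j\bar k},
\]
and we call $u$ \emph{$g$-harmonic} if $\Delta_gu=0$. For a K\"ahler metric, $\Delta_g$ is a constant multiple of the Laplace--Beltrami operator. If $g$ is complete, then $\Delta_g$ degenerates at $\partial D$, and smooth boundary data need not have a smooth harmonic extension. For the Bergman metric of the unit ball $B_n$, Graham \cite{Gr} found that the only smooth solutions are the obvious ones.

\begin{theorem}[Graham]\label{t1.1}
A Bergman-harmonic function of class $C^n(\ov{B_n})$ is pluriharmonic.
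\end{theorem}

For which domains and metrics does this remain true? Graham and Lee \cite{GL} studied strictly pseudoconvex domains, and showed that the theorem fails for certain rotationally symmetric metrics on $B_n$, $n\ge3$; see also Li and Wei \cite{LW}. The polydisc was treated by Li and Simon \cite{LS}. Bonami, Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ} proved a version for Hua-harmonic functions on irreducible symmetric tube domains. Chen and Li \cite{CL} proved the theorem on the classical domains $\mathbf I(m,n)$, $\mathbf{II}(n)$ and $\mathbf{III}(2k)$, and Xiao \cite{Xi} proved pluriharmonicity on the boundary components of classical domains. Recently Chen and Liu \cite{CLiu} covered all irreducible bounded symmetric domains. The results in higher rank rest on harmonic analysis on a symmetric space. For nonsymmetric homogeneous domains, Trojan \cite{Tr}, extending \cite{DHMP}, characterized pluriharmonic functions by three differential equations and an $H^2$ condition.

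The purpose of this paper is to answer the question for all bounded homogeneous domains. The method needs neither a transitive group nor a formula for the metric, so we work on general Siegel domains.

Let $V=\R^n$, $n\ge1$, and let $\Omega\subset V$ be a nonempty open convex cone containing no line. Let $E=\C^m$, $m\ge0$, and let $\Phi:E\times E\to\C^n$ be a Hermitian map, linear in the first variable, such that $\Phi(\zeta):=\Phi(\zeta,\zeta)\in\ov\Omega\setminus\{0\}$ for $\zeta\neq0$. The associated \emph{Siegel domain} and its \v Silov boundary are
\[
D=\{(z,\zeta)\in\C^n\times E:\ y:=\im z-\Phi(\zeta)\in\Omega\},\qquad S=\{y=0\}.
\]
If $m=0$, then $D=V+i\Omega$ is a \emph{tube domain}. If $n=1$, then $D$ is biholomorphic to a ball. Every Siegel domain has the automorphisms
\begin{align}
(z,\zeta)&\mapsto\big(z+x_0+2i\Phi(\zeta,\zeta_0)+i\Phi(\zeta_0),\ \zeta+\zeta_0\big),&&x_0\in V,\ \zeta_0\in E,\label{e1.1}\\
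(z,\zeta)&\mapsto(|\lambda|^2z,\lambda\zeta),&&\lambda\in\C\setminus\{0\}.\label{e1.2}
\end{align}
The maps \eqref{e1.1} form a group $N$, which preserves $y$ and acts simply transitively on $S$.

For $p\in D$ and $X\in\C^{n+m}$ put
\[
\|X\|_p=\inf\{1/r:\ r>0,\ p+\lambda X\in\ov D\text{ for }|\lambda|\le r\}.
\]
Since $D$ is convex, this norm agrees with the Kobayashi metric up to a factor $2$. We call $g$ \emph{uniform} if, for some $C_0\ge1$,
\begin{equation}\label{e1.3}
C_0^{-1}\|X\|_p\le|X|_{g,p}\le C_0\|X\|_p\qquad\text{for all }p,X.
\end{equation}
We call $g$ \emph{admissible} if it is uniform and invariant under \eqref{e1.1} and \eqref{e1.2}. On a convex domain without complex lines, the Bergman metric satisfies \eqref{e1.3} by \cite{NPZ}, and the complete K\"ahler--Einstein metric does so by \cite{NA,Ye}. Hence both are admissible on every Siegel domain.

We say that $\Omega$ \emph{splits} if $\ov\Omega$ is the sum of two of its proper faces. Let $\Omega^*=\{\eta\in V^*:\eta\ge0\text{ on }\Omega\}$, and call $w\ne0$ an \emph{extreme vector} if it generates an extreme ray of $\ov\Omega$. Every element of $\ov\Omega$ is a sum of extreme vectors. So $\Omega$ splits if and only if there are nonzero $\eta_+,\eta_-\in\Omega^*$ with
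\begin{equation}\label{e1.4}
\eta_+(w)\,\eta_-(w)=0\qquad\text{for every extreme vector }w.
\end{equation}
A product of two cones splits. The half-line, the irreducible symmetric cones, the cones over strictly convex bodies of dimension at least two, and the cones over polygons with at least five sides do not split.

The notation $u\in C^k(\ov D)$ means that the derivatives of order at most $k$ extend continuously to the closure of $D$ in $\C^{n+m}$. Nothing is assumed about their growth at infinity. Our main results are the next two theorems.

\begin{theorem}\label{t1.2}
Let $D$ be a Siegel domain over the cone $\Omega$.
\begin{enumerate}
\item[(i)] Suppose that $\Omega$ does not split, that $g$ is admissible, and that $k\ge4C_0^4m$ is an integer. Then every bounded $g$-harmonic function $u\in C^{k+1}(\ov D)$ is pluriharmonic.
\item[(ii)] Suppose that $\Omega$ does not split, that $D$ is a tube domain, and that $g$ is any uniform metric. Then every bounded $g$-harmonic function $u\in C^1(\ov D)$ is pluriharmonic.
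\item[(iii)] Suppose that $\Omega$ splits and that $D$ is a tube domain. Then there are an admissible metric $g$ and a bounded $g$-harmonic function $u\in C^\infty(\ov D)$ which is not pluriharmonic.
\end{enumerate}
\end{theorem}

By Vinberg, Gindikin and Pyatetskii-Shapiro \cite{VGP,Vi}, every bounded homogeneous domain is biholomorphic to a Siegel domain $D$ with the following property. There is a connected Lie group $G$ of linear automorphisms $h(z,\zeta)=(h_1z,h_2\zeta)$ of $D$, with $\Phi(h_2\zeta)=h_1\Phi(\zeta)$, whose action on $V$ is triangular over $\R$ and transitive on $\Omega$. The Siegel realization is unique up to linear equivalence \cite{KMO}.

\begin{theorem}\label{t1.3}
Let $D$ be the Siegel realization of a bounded homogeneous domain. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every bounded Bergman-harmonic function in $C^\infty(\ov D)$ is pluriharmonic.
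\item[(ii)] The cone $\Omega$ does not split.
\item[(iii)] There is exactly one $G$-invariant line in $V^*$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Irreducibility is not the right condition outside the symmetric case. Graham's theorem fails on the tube over Vinberg's five-dimensional cone and holds on the tube over its dual; see Section 6. Theorem \ref{t1.2}(ii) improves the earlier results even on symmetric domains of tube type. There \cite{CL,CLiu} use the Bergman metric and smoothness of order $\dim D/\operatorname{rank}D$. We do not decide the question for the Bergman metric of a nonhomogeneous Siegel domain whose cone splits.

\medskip

One step in the proof of Theorem \ref{t1.2}(i) concerns a family of operators on the unbounded model of the ball.

\begin{theorem}\label{t1.4}
Let $d\ge1$ and $\mathcal U=\{(z,\zeta)\in\C\times\C^d:\rho:=\im z-|\zeta|^2>0\}$. Let $a_1,\dots,a_d>0$, $\sigma=\sum a_j$, and
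\begin{equation}\label{e1.5}
Lu=4\rho\,u_{z\bar z}+\sum_{j=1}^da_j\Hs_u(Z_j),\qquad Z_j=\frac{\partial}{\partial\zeta_j}+2i\bar\zeta_j\frac{\partial}{\partial z}.
\end{equation}
Let $k\ge\max\{\sigma,d\}$ be an integer. If $u\in C^{k+1}(\ov{\mathcal U})$ is bounded and $Lu=0$, then $u_{z\bar z}=0$.
\end{theorem}

\begin{remark}
For equal $a_j$, and with a global bound on the normal derivatives, this is contained in \cite{BBDHJ}, where the proof uses representations of the Heisenberg group. We need unequal $a_j$ and purely local smoothness, and we use an energy estimate instead. Reduction to discs and balls is common to \cite{BBDHJ,CL,Xi,CLiu}, and harmonicity on boundary components goes back to Hua \cite{Hua}.
\end{remark}

The idea of the proof is as follows. Through every point of $S$, and for every extreme vector $w$, there passes a half-plane in $\ov D$ on which $u$ turns out to be harmonic. The derivative of $u$ on $S$ in the direction $iw$ is therefore obtained from $u|_S$ by the Fourier multiplier $-|\xi(w)|$. But this derivative is linear in $w$. If $\Omega$ does not split, that is possible only for $\xi\in\pm\Omega^*$, and these are the frequencies of holomorphic and antiholomorphic functions.

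Section 2 contains a maximum principle and the equations which $u$ inherits on the boundary. Theorem \ref{t1.4} is proved in Section 3, Theorem \ref{t1.2} in Section 4, and Theorem \ref{t1.3} in Section 5. Section 6 gives examples and consequences.

\section{Differential Equations on the Boundary}

\noindent We use the coordinates $(x,\zeta,y)\in V\times E\times\ov\Omega$ on $\ov D$, where $x=\re z$. Elements of $V^*$ are extended complex linearly. We fix $y_0\in\Omega$ and a basis $\eta_1,\dots,\eta_n$ of $V^*$ contained in $\Omega^*$. For the facts about faces of convex sets used below, see \cite[Section 18]{Ro}.

For $v\in\C^n$ let $T_v=v\cdot\partial_x$, and for $v\in V$ let $Y_v=v\cdot\partial_y$. For $e\in E$ let $Z_e$ be the $(1,0)$ vector field whose components in $\C^n\times E$ are $(2i\Phi(e,\zeta),e)$. In our coordinates,
\[
Z_e=e\cdot\partial_\zeta+iT_{\Phi(e,\zeta)}.
\]
All these fields are $N$-invariant. The fields $T_v,Y_v$ commute with all of them, the fields $\bar Z_e$ commute with each other, and a direct computation gives
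\begin{equation}\label{e2.1}
[\bar Z_{e'},Z_e]=2iT_{\Phi(e,e')},\qquad
\Hs_u(Z_e)=\tfrac12(Z_e\bar Z_e+\bar Z_eZ_e)u-Y_{\Phi(e)}u.
\end{equation}

We begin by showing that the maximum principle ignores $\partial D\setminus S$.

\begin{proposition}\label{p2.1}
Let $g$ be uniform.
\begin{enumerate}
\item[(i)] Let $O\subset\C^{n+m}$ be bounded and open, and let $U\in C(\ov D)$ be real and $g$-harmonic. If $U\le0$ on $\ov O\cap\ov D\cap(\partial O\cup S)$, then $U\le0$ on $O\cap\ov D$.
\item[(ii)] A bounded $g$-harmonic function in $C(\ov D)$ which vanishes on $S$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Sigma=\{\eta\in\Omega^*:\eta(y_0)=1\}$ is a compact convex body of dimension $n-1$. Put
\[
q=\int_\Sigma\eta(y)^{-n}\,d\eta,\qquad\theta=-\log q.
\]
The function $\theta$ is bounded above on bounded subsets of $D$. If $y\in\partial\Omega$, then $\eta'(y)=0$ for some $\eta'\in\Sigma$, so $\eta(y)\le C|\eta-\eta'|$ and the integral diverges. By Fatou's lemma, $\theta\to-\infty$ at every point of $\partial D$.

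Let $\|X\|_p\le1$ and $\eta\in\Sigma$. The function
\[
\ell(\lambda)=\eta\big(y(p+\lambda X)\big)=\ell(0)+\re(a\lambda)-b|\lambda|^2,\qquad b\ge0,
\]
is nonnegative for $|\lambda|\le1$. Hence $|a|+b\le\ell(0)$, and $(\ell^{-n})_{\lambda\bar\lambda}\le(n+1)^2\ell^{-n}$ at $\lambda=0$. It follows that $\Hs_\theta(X)\ge-\Hs_q(X)/q\ge-(n+1)^2$. Also $\|(y,0)\|_p\le1$. So \eqref{e1.3} gives
\begin{equation}\label{e2.2}
\Delta_g\theta\ge-C,\qquad\Delta_g|p|^2\ge C_0^{-2}|y|^2.
\end{equation}

Suppose that $U(p_0)=2\gamma>0$ at some $p_0\in O\cap D$. Choose $\varepsilon>0$ with $\varepsilon|p|^2<\gamma$ on $\ov O$. The compact set
\[
K=\{p\in\ov O\cap\ov D:U+\varepsilon|p|^2\ge\gamma\}
\]
misses $\partial O\cup S$, so $|y|\ge c>0$ on $K$. For $\delta>0$ the function $U+\varepsilon|p|^2+\delta\theta$ attains its maximum on $\ov O\cap D$. For small $\delta$ the maximum point lies in $K$, hence in $O\cap D$. By \eqref{e2.2}, $\Delta_g$ of this function is at least $\varepsilon C_0^{-2}c^2-\delta C$ there, which is positive for small $\delta$. This contradiction proves (i).

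For (ii), the function $\psi=\sum_l\log|\eta_l(z)+i|$ is pluriharmonic and nonnegative on $\ov D$, and it tends to $\infty$ at infinity in $\ov D$. Apply (i) on large balls to $\pm\re u-\varepsilon\psi$ and $\pm\im u-\varepsilon\psi$, and let $\varepsilon\to0$.
\end{proof}

For a face $F$ of $\ov\Omega$, possibly $\ov\Omega$ itself, let
\[
E_F=\{e\in E:\Phi(e)\in F\}.
\]
The identity $\Phi(e+e')+\Phi(e-e')=2\Phi(e)+2\Phi(e')$ shows that $E_F$ is a complex subspace. By polarization, $\Phi(E_F,E_F)\subset\spn_\C F$. If $F$ is the ray through an extreme vector $w$, we write $E_w=E_F$ and define a Hermitian norm on $E_w$ by $\Phi(e)=|e|^2w$. When $d=\dim E_w\ge1$, the map $(\lambda,e)\mapsto(\lambda w,e)$ embeds the closure of the domain $\mathcal U$ of Theorem \ref{t1.4} into $\ov D$.

\begin{lemma}\label{l2.2}
Let $g$ be admissible and let $u\in C^2(\ov D)$ be $g$-harmonic.
\begin{enumerate}
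\item[(i)] For each face $F$ with $E_F\ne0$ there is a basis $(e_j)$ of $E_F$ such that
\begin{equation}\label{e2.3}
\Ls_Fu=Y_{v_F}u\quad\text{on }S,
\end{equation}
where $\Ls_F=\frac12\sum_j(Z_{e_j}\bar Z_{e_j}+\bar Z_{e_j}Z_{e_j})$ and $v_F=\sum_j\Phi(e_j)$.
\item[(ii)] Let $w$ be an extreme vector and $d=\dim E_w$. If $d=0$, then $u(\lambda w,0)$ is harmonic in $\im\lambda>0$. If $d\ge1$, then in suitable orthonormal coordinates on $E_w$ the function $u(\lambda w,e)$ is annihilated by an operator \eqref{e1.5} with $\sigma\le4C_0^4d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\ov\Omega$ consider the compact set
\[
K_y=\{(v,e)\in\C^n\times E:\ y+\im(\lambda v)-|\lambda|^2\Phi(e)\in\ov\Omega\ \text{ for }|\lambda|\le1\}.
\]
For $y\in\Omega$ it is the unit ball of $\|\cdot\|_{(iy,0)}$. Now let $y$ lie in the relative interior of a nonzero face $F$. If $(v,e)\in K_y$ and $|\lambda|=1$, then
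\[
y=\Phi(e)+\tfrac12\big(y+\im(\lambda v)-\Phi(e)\big)+\tfrac12\big(y-\im(\lambda v)-\Phi(e)\big).
\]
The three terms lie in $\ov\Omega$, hence in $F$. Thus $K_y\subset\spn_\C F\times E_F$. Conversely, $K_y$ contains all small vectors of this subspace.

As $\varepsilon\downarrow0$, the sets $K_{y+\varepsilon y_0}$ decrease to $K_y$. By \eqref{e1.3}, the dual metrics $g^{-1}$ at $(i(y+\varepsilon y_0),0)$ converge along a sequence to a Hermitian form $A$ on covectors, with
\begin{equation}\label{e2.4}
C_0^{-2}\max_{K_y}|\alpha|^2\le A(\alpha,\alpha)\le C_0^2\max_{K_y}|\alpha|^2.
\end{equation}
Invariance under $\zeta\mapsto e^{it}\zeta$ shows that $A$ has no terms mixing $z$ and $\zeta$. Therefore
\[
A(\alpha,\alpha)=\sum_l|\alpha(v_l,0)|^2+\sum_j|\alpha(0,e_j)|^2
\]
for a basis $(v_l)$ of $\spn_\C F$ and a basis $(e_j)$ of $E_F$. These bases do not depend on $u$. We pass to the limit in the equation $\Delta_g=0$, for $u$ and for its compositions with the maps \eqref{e1.1} and \eqref{e1.2}. This gives
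\begin{equation}\label{e2.5}
\rho\sum_l\Hs_u(v_l,0)+\sum_j\Hs_u(Z_{e_j})=0\qquad\text{at all points }(x,\zeta,\rho y),\ \rho>0.
\end{equation}
Letting $\rho\to0$ and using \eqref{e2.1}, we obtain (i).

For (ii) take $y=w$. There is a single vector $v_1$, and we may assume $v_1=\sqrt c\,w$ with $c>0$. If $d=0$, then \eqref{e2.5} is the assertion. Let $d\ge1$. Since $K_w=\{(\lambda w,e):|\lambda|+|e|^2\le1\}$, \eqref{e2.4} gives $c\ge C_0^{-2}$. A unitary recombination of the $e_j$ makes them orthogonal in $E_w$ without changing $A$, and then \eqref{e2.4} gives $|e_j|^2\le C_0^2$. Thus $4/c$ times \eqref{e2.5} is the equation $Lu=0$ with $a_j=4|e_j|^2/c\le4C_0^4$.
\end{proof}

On a tube domain, neither invariance of $g$ nor boundary differentiability of $u$ is needed.

\begin{lemma}\label{l2.3}
Let $D$ be a tube domain, let $g$ be uniform, and let $u\in C(\ov D)$ be $g$-harmonic. For every $x\in V$ and every extreme vector $w$, the function $u(x+\lambda w)$ is harmonic in $\im\lambda>0$.
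\end{lemma}

\begin{proof}
We may assume that $n\ge2$, that $u$ is real, and that $x=0$. By Straszewicz's theorem, the exposed rays of $\ov\Omega$ are dense among the extreme rays. Since $u$ is continuous, we may assume that $\ov\Omega\cap\ker\eta$ is the ray through $w$ for some $\eta\in\Omega^*$. Choose coordinates in $V$ such that $w=(1,0,\dots,0)$, and write $z=(z_1,z')$.

Let $B$ be a disc with closure in the upper half-plane, and let $h$ be a harmonic polynomial with $u(\lambda w)<h(\lambda)$ on $\partial B$. Put $O=B\times\{|z'|<1\}$ and
\[
U=u-h(z_1)-M_1\re\sum_{j\ge2}z_j^2-M_2\,\eta(y).
\]
This function is $g$-harmonic. On the compact set $\partial O\cap\ov D\cap\{\eta(y)=0\}$ the vector $z'$ is real, and $u-h(z_1)<0$ at the points where $z'=0$. So $U<0$ on this set for large $M_1$. Then $U<0$ on all of $\partial O\cap\ov D$ for large $M_2$. Since $\ov O\cap S=\emptyset$, Proposition \ref{p2.1}(i) gives $u(\lambda w)\le h(\lambda)$ in $B$. Hence $u(\lambda w)$ is subharmonic. The same argument applies to $-u$.
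\end{proof}

\section{Proof of Theorem \ref{t1.4}}

\noindent In the coordinates $(t,\zeta,\rho)$, where $t=\re z$, put
\[
T=\partial_t,\qquad W=\frac\partial{\partial z}=\tfrac12(T-i\partial_\rho),\qquad\Ls=\tfrac12\sum_ja_j(Z_j\bar Z_j+\bar Z_jZ_j).
\]
By \eqref{e2.1},
\[
L=\rho(T^2+\partial_\rho^2)-\sigma\partial_\rho+\Ls.
\]
The operator $\rho L$ is elliptic in $\mathcal U$, and it is invariant under the transitive group generated by \eqref{e1.1} and \eqref{e1.2}. So $u$ is smooth in $\mathcal U$, and the interior estimates at one point give
\begin{equation}\label{e3.1}
|W^p\ov W^qu|\le C_{p,q}\,\rho^{-p-q}.
\end{equation}

Set
\[
U=W^k\ov Wu,\qquad\beta=k+1-\sigma\ge1,\qquad d\mu=\rho^{\beta-1}\,dt\,d\zeta\,d\rho.
\]
By hypothesis, $U$ is locally bounded on $\ov{\mathcal U}$. For a real function $\chi$ let
\[
\Gamma(\chi)=\rho\big((T\chi)^2+(\partial_\rho\chi)^2\big)+\sum_ja_j|Z_j\chi|^2.
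\]

\begin{lemma}\label{l3.1}
For every real Lipschitz function $\chi$ with compact support in $\ov{\mathcal U}$,
\[
\int\chi^2\rho\,|\partial_\rho U|^2\,d\mu\le(k+3)\int\Gamma(\chi)|U|^2\,d\mu.
\]
\end{lemma}

\begin{proof}
We have $WL=(L+\partial_\rho-iT)W$ and $\ov WL=(L+\partial_\rho+iT)\ov W$. Hence $L_0U=i(k-1)TU$, where
\[
L_0=\rho^{1-\beta}\partial_\rho\,\rho^\beta\partial_\rho+\rho T^2+\Ls.
\]
Since $\sum a_jZ_j\bar Z_j=\Ls-i\sigma T$ and $\beta+\sigma=k+1$, we also have
\[
L_1:=L_0-i(k+1)T=4\rho^{1-\beta}W\rho^\beta\,\ov W+\sum_ja_jZ_j\bar Z_j.
\]
The equation for $U$ can therefore be written as
\begin{equation}\label{e3.2}
2L_0U+(k-1)L_1U=0.
\end{equation}
Suppose first that $\chi$ vanishes near $\rho=0$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
-\re\int(L_0U)\chi^2\ov U\,d\mu&\ge\frac12\int\chi^2\rho|\partial_\rho U|^2\,d\mu-2\int\Gamma(\chi)|U|^2\,d\mu,\\
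-\re\int(L_1U)\chi^2\ov U\,d\mu&\ge-\int\Gamma(\chi)|U|^2\,d\mu.
\end{align*}
With \eqref{e3.2}, these prove the lemma for such $\chi$.

In general, multiply $\chi$ by the continuous function $\kappa_\varepsilon(\rho)$ which is $0$ for $\rho\le\varepsilon^2$, is $1$ for $\rho\ge\varepsilon$, and is affine in $\log\rho$ in between. As $\beta\ge1$, we have $\int\rho^\beta(\kappa_\varepsilon')^2d\rho\le1/|\log\varepsilon|$. Since $U$ is bounded on the support of $\chi$, we may let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{l3.2}
The function $U$ vanishes identically.
\end{lemma}

\begin{proof}
Let $\nu=(|\zeta|^4+t^2+\rho^2)^{1/4}$. By homogeneity, $\Gamma(\nu)$ is bounded. Put
\[
I(r)=\int_{\{\nu<r\}}|U|^2\,d\mu<\infty.
\]
For $0<r<s$ choose $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\{\nu\le r\}$, $\chi=0$ on $\{\nu\ge s\}$ and $\Gamma(\chi)\le C(s-r)^{-2}$. For $\delta>0$ let $\kappa(\rho)$ be $1$ on $[0,\delta]$, $0$ on $[2\delta,\infty)$, and affine in between. We apply Hardy's inequality
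\[
\int_0^\infty|f|^2\rho^{\beta-1}d\rho\le\frac4{\beta^2}\int_0^\infty|f'|^2\rho^{\beta+1}d\rho
\]
to $f=\kappa\chi U$ for fixed $(t,\zeta)$, and integrate. The result is
\[
I(r)\le C\delta\int\big(\chi^2\rho|\partial_\rho U|^2+\Gamma(\chi)|U|^2\big)d\mu+C\int_{\{\nu<s,\ \rho>\delta\}}|U|^2d\mu.
\]
By Lemma \ref{l3.1} and \eqref{e3.1},
\[
I(r)\le C_1\delta(s-r)^{-2}I(s)+Cs^{2d+2}\delta^{-\gamma/2},\qquad\gamma=2(k+1+\sigma).
\]
With $\delta=2^{-\gamma-1}(s-r)^2/C_1$ this becomes
\[
I(r)\le2^{-\gamma-1}I(s)+Cs^{2d+2}(s-r)^{-\gamma}.
\]
We iterate along the radii $r_j=(2-2^{-j})R$. Since $I(2R)<\infty$, we get
\[
I(R)\le CR^{2d+2-\gamma}=CR^{2(d-k-\sigma)}
\]
with $C$ independent of $R$. The exponent is negative, so letting $R\to\infty$ gives $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
The operator $L$ is real, so Lemma \ref{l3.2} applies to both $u$ and $\bar u$. Thus $f=W\ov Wu$ satisfies $W^{k-1}f=\ov W^{k-1}f=0$. For fixed $\zeta$, the function $f$ is therefore a polynomial in $(t,\rho)$. By \eqref{e3.1} it tends to $0$ as $\rho\to\infty$. Hence $f=0$.
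\end{proof}

\section{Proof of Theorem \ref{t1.2}}

\noindent We identify $S$ with $V\times E$. For a bounded continuous function $\varphi$ on $S$ define
\begin{equation}\label{e4.1}
P\varphi(x,\zeta,y)=\frac1\pi\int_\R\varphi(x+ty,\zeta)\frac{dt}{1+t^2}.
\end{equation}
This function is bounded and continuous on $\ov D$, and equals $\varphi$ on $S$. The operator $P$ commutes with the action of $N$. Our aim is to show that $P\varphi$ is pluriharmonic when $\varphi=u|_S$.

Let $\mathcal B$ be the space of bounded smooth functions on $S$ each of whose derivatives is bounded by a polynomial in $|\zeta|$, uniformly in $x$. For $f\in\mathcal B$ let $\spec f\subset V^*$ be the smallest closed set which supports the Fourier transforms of all the functions $f(\cdot,\zeta)$. Our convention is $\spec e^{i\xi(x)}=\{\xi\}$. For $\chi\in C_c^\infty(V^*)$ let $M_\chi$ be the Fourier multiplier in $x$ with symbol $\chi$. It is convolution with a Schwartz function, so it preserves $\mathcal B$ and commutes with $Z_e$ and $\bar Z_e$. It also commutes with
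\[
\Lambda_wf(x,\zeta)=\frac1{2\pi}\int_\R\frac{2f(x,\zeta)-f(x+tw,\zeta)-f(x-tw,\zeta)}{t^2}\,dt.
\]
By dominated convergence,
\begin{equation}\label{e4.2}
\frac{\partial}{\partial\rho}\Big|_{\rho=0^+}Pf(x,\zeta,\rho w)=-\Lambda_wf(x,\zeta),\qquad f\in\mathcal B,\ w\in\ov\Omega.
\end{equation}
If $\psi$ is a Schwartz function on $V$, then $\Lambda_w\psi\in L^1(V)$, and its Fourier transform is $|\xi(w)|\hat\psi(\xi)$.

\begin{lemma}\label{l4.1}
Suppose that $\Omega$ does not split. Let $\varphi\in\mathcal B$ satisfy $\sum c_j\Lambda_{w_j}\varphi=0$ for every real linear relation $\sum c_jw_j=0$ among extreme vectors. Then $\spec\varphi\subset\Omega^*\cup(-\Omega^*)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a Gaussian on $V$. Given a relation, put $K=\sum c_j\Lambda_{w_j}\psi\in L^1(V)$. Then $K*\varphi(\cdot,\zeta)=0$ for all $\zeta$. By Wiener's theorem \cite[Theorem 9.3]{Ru}, if $K\in L^1$, $f\in L^\infty$ and $K*f=0$, then $\hat K$ vanishes on the support of $\hat f$. Hence
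\[
\sum c_j|\xi(w_j)|=0\qquad\text{for }\xi\in\spec\varphi.
\]
Fix $\xi\in\spec\varphi$. Since the relation was arbitrary, there is $\eta\in V^*$ with $\eta(w)=|\xi(w)|$ for all extreme vectors $w$. The forms $\eta_\pm=\eta\pm\xi$ belong to $\Omega^*$ and satisfy \eqref{e1.4}. So one of them is zero, and $\xi=\pm\eta\in\pm\Omega^*$.
\end{proof}

The next lemma deals with the variable $\zeta$. On the Heisenberg group a corresponding statement is proved in \cite{BBDHJ}. The difficulty in general is that the Hermitian form $\xi\circ\Phi$ may degenerate for $\xi\in\partial\Omega^*$. This is why we use all faces of the cone.

\begin{lemma}\label{l4.2}
Let $f\in\mathcal B$, and let $\spec f$ be a compact subset of $\Omega^*$. Suppose that for each face $F$ with $E_F\neq0$ there is a basis $(e_j)$ of $E_F$ with $\sum_jZ_{e_j}\bar Z_{e_j}f=0$. Then $\bar Z_ef=0$ for all $e\in E$.
\end{lemma}

\begin{proof}
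Suppose that the subspace $E'=\{e:\bar Z_ef=0\}$ is not $E$. Let $F$ be a face of least dimension with $E_F\not\subset E'$. Give $E_F$ the inner product in which $(e_j)$ is orthonormal. Let $E''\ne0$ be the orthogonal complement of $E'\cap E_F$ in $E_F$. The operator $\sum Z_{e_j}\bar Z_{e_j}$ does not depend on the orthonormal basis. So, for an orthonormal basis $e_1,\dots,e_J$ of $E''$ and $Z_j=Z_{e_j}$,
\begin{equation}\label{e4.3}
\sum_{j=1}^JZ_j\bar Z_jf=0.
\end{equation}
If $0\ne e\in E''$, then $\Phi(e)$ lies in the relative interior of $F$, by the minimality of $F$. Fix $v$ in the relative interior of $F$. By compactness there is $c>0$ with $\Phi(e)-c|e|^2v\in F$ for all $e\in E''$. Thus
\begin{equation}\label{e4.4}
\xi(\Phi(e))\ge c\,\xi(v)|e|^2,\qquad\xi\in\Omega^*,\ e\in E''.
\end{equation}
Put $f_k=\bar Z_kf$ for $1\le k\le J$. We shall prove that $f_k=0$, which contradicts $e_k\notin E'$. Applying $\bar Z_k$ to \eqref{e4.3} and using \eqref{e2.1}, we get
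\begin{equation}\label{e4.5}
-\sum_jZ_j\bar Z_jf_k-2i\sum_jT_{\Phi(e_j,e_k)}f_j=0.
\end{equation}

\emph{Step 1.} Assume that $\xi(v)\ge\tau>0$ on $\spec f$. For $R\ge1$ and a large fixed integer $M$ define on $S$
\[
\omega=\prod_{l=1}^n\big(R^2-i\eta_l(z)\big)^{-M},\qquad z=x+i\Phi(\zeta).
\]
Then $\bar Z_j\omega=0$, and the Fourier transform of $\omega(\cdot,\zeta)$ is supported in $\Omega^*$. We have
\[
|R^2-i\eta_l(z)|\ge R^2+\eta_l(\Phi(\zeta)),\qquad|\eta_l(\Phi(e_j,\zeta))|\le C\,\eta_l(\Phi(\zeta))^{1/2}.
\]
Hence, with $C$ independent of $R$,
\begin{equation}\label{e4.6}
|Z_j\omega|\le CR^{-1}|\omega|,\qquad|\partial_x\omega|\le CR^{-2}|\omega|.
\end{equation}
Moreover $|\omega|\le C_R(1+|x|+|\zeta|^2)^{-M}$. For large $M$, the functions $h_k=\omega f_k$ and their derivatives of order at most two along our vector fields therefore belong to $L^2(S,dx\,d\zeta)$. Their Fourier transforms in $x$ are supported in $\spec f+\Omega^*$, where $\xi(v)\ge\tau$. Write $\|h\|^2=\sum_k\|h_k\|^2$ and $\|\bar Zh\|^2=\sum_{j,k}\|\bar Z_jh_k\|^2$. By Plancherel's theorem and \eqref{e4.4},
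\[
\sum_{j,k}\big\langle-iT_{\Phi(e_j,e_k)}h_j,h_k\big\rangle\ge c\tau\|h\|^2.
\]
Multiply \eqref{e4.5} by $\omega\,\ov{h_k}$, sum over $k$, and integrate by parts. By \eqref{e4.6} we obtain
\[
\|\bar Zh\|^2+2c\tau\|h\|^2\le CR^{-1}\|\bar Zh\|\,\|h\|+CR^{-2}\|h\|^2.
\]
For large $R$ this forces $h=0$. So $f_k=0$.

\emph{Step 2.} In general, let $\chi\in C_c^\infty(V^*)$ be supported in $\{\xi(v)>0\}$. Then $M_\chi f$ satisfies \eqref{e4.3}, and Step 1 gives $M_\chi f_k=0$. So $\spec f_k\subset\Omega^*\cap\{\xi(v)=0\}$, and all forms in this set vanish on $F$. Since $f_k(\cdot,\zeta)$ is bounded, it is invariant under translations by $\spn F$.

Average the translates of $f$ over balls in $\spn F$ of radius tending to infinity. A subsequence of these averages converges locally with all derivatives. The limit $f_0$ is bounded, is invariant under $\spn F$, satisfies \eqref{e4.3}, and has $\bar Z_kf_0=f_k$. For $\gamma\in N$ restrict $f_0\circ\gamma$ to $\{x=0,\ \zeta\in E''\}$. Since $\Phi(E'',E'')\subset\spn_\C F$, the fields $Z_j,\bar Z_j$ act there as ordinary complex derivatives. By \eqref{e4.3} the restriction is a bounded harmonic function on $E''$, so it is constant. Thus $\bar Z_kf_0=0$ at $\gamma(0)$. As $N$ is transitive on $S$, we get $f_k=0$.
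\end{proof}

\begin{proposition}\label{p4.3}
Suppose that $\Omega$ does not split. Let $u\in C^1(\ov D)$ be bounded, put $\varphi=u|_S$, and assume that
\begin{equation}\label{e4.7}
u(x,\zeta,\rho w)=P\varphi(x,\zeta,\rho w)
\end{equation}
for all $(x,\zeta)$, all $\rho>0$ and all extreme vectors $w$. If $m\ge1$, assume also that $u\in C^2(\ov D)$ and that $u$ satisfies the conclusion of Lemma \ref{l2.2}(i). Then $P\varphi$ is pluriharmonic in $D$.
\end{proposition}

\begin{proof}
The hypotheses are preserved when $u$ is replaced by $\int_N\psi(\gamma)\,u\circ\gamma\,d\gamma$ with $\psi\in C_c^\infty(N)$. The boundary function then becomes
\[
\int\psi\big(x'-x+2\im\Phi(\zeta,\zeta'),\ \zeta'-\zeta\big)\,\varphi(x',\zeta')\,dx'\,d\zeta',
\]
which belongs to $\mathcal B$. Pointwise limits of uniformly bounded pluriharmonic functions are pluriharmonic. Using an approximate identity, we may therefore assume that $\varphi\in\mathcal B$.

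By \eqref{e4.2} and \eqref{e4.7}, $Y_wu=-\Lambda_w\varphi$ on $S$ for every extreme vector $w$. Since $Y_vu$ is linear in $v$, Lemma \ref{l4.1} gives $\spec\varphi\subset\Omega^*\cup(-\Omega^*)$. Write $v_F=\sum_lw_l$ as a sum of extreme vectors. Then \eqref{e2.3} becomes
\begin{equation}\label{e4.8}
\Ls_F\varphi+\sum_l\Lambda_{w_l}\varphi=0.
\end{equation}

Let $\chi\in C_c^\infty(V^*)$ be supported in $\{\xi(y_0)>0\}$, and put $f=M_\chi\varphi$. Then $\spec f$ is a compact subset of $\Omega^*$. By the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems, $f(\cdot,\zeta)$ extends to an entire function which is bounded on $V+i\ov\Omega$. Poisson's formula in the half-plane gives
\[
Pf(x,\zeta,y)=f(x+iy,\zeta)=f(z-i\Phi(\zeta),\zeta).
\]
In particular $\Lambda_wf=-iT_wf$ for $w\in\ov\Omega$, by \eqref{e4.2}. Applying $M_\chi$ to \eqref{e4.8} and using \eqref{e2.1}, we find
\[
\sum_jZ_{e_j}\bar Z_{e_j}f=(\Ls_F-iT_{v_F})f=0.
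\]
By Lemma \ref{l4.2}, $\bar Z_ef=0$ for all $e\in E$. The derivative $\bar e\cdot\partial_{\bar\zeta}$ of $f(z-i\Phi(\zeta),\zeta)$ at fixed $z$ equals $(\bar Z_ef)(z-i\Phi(\zeta),\zeta)$. Hence $Pf$ is holomorphic.

The same argument for $\bar\varphi$ shows that $PM_\chi\varphi$ is antiholomorphic if $\chi$ is supported in $\{\xi(y_0)<0\}$. If $\chi$ is supported outside $\Omega^*\cup(-\Omega^*)$, then $M_\chi\varphi=0$. These three open sets cover $V^*\setminus\{0\}$. By a partition of unity,
\begin{equation}\label{e4.9}
PM_\chi\varphi\ \text{ is pluriharmonic for every }\chi\in C_c^\infty(V^*\setminus\{0\}).
\end{equation}

It remains to treat the frequency zero. Fix $\chi_0\in C_c^\infty(V^*)$ equal to $1$ near $0$, and let $\varphi_R=M_{\chi_0(R\,\cdot)}\varphi$ for $R>0$. These functions are uniformly bounded, and each of their derivatives is locally uniformly bounded. By scaling, $\partial_x\varphi_R$ and $\Lambda_w\varphi_R$ are $O(1/R)$. So along a sequence $R\to\infty$, $\varphi_R$ converges locally with all derivatives to a bounded function $\varphi_\infty$ of $\zeta$ alone. If $m\ge1$, then \eqref{e4.8} with $F=\ov\Omega$ gives $\Ls_F\varphi_\infty=0$. This is Laplace's equation on $E$ in the basis $(e_j)$. Thus in all cases $\varphi_\infty$ is constant.

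By \eqref{e4.9} the functions $P(\varphi_{1/R}-\varphi_R)$ are pluriharmonic. They are uniformly bounded, and along our sequence they converge pointwise to $P\varphi-\varphi_\infty$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
We prove (i) and (ii) together. In (i) we may assume $m\ge1$, since the case $m=0$ is contained in (ii).

Let $w$ be an extreme vector and $\gamma\in N$. We claim that $(u\circ\gamma)(\lambda w,0)$ is harmonic in $\im\lambda>0$. In case (ii) this is Lemma \ref{l2.3}. In case (i) we apply Lemma \ref{l2.2}(ii) to $u\circ\gamma$. If $d=0$, that gives the claim. If $d\ge1$, we then apply Theorem \ref{t1.4}, which is allowed because $k\ge4C_0^4m\ge\max\{\sigma,d\}$.

A bounded harmonic function on the half-plane which is continuous on its closure is the Poisson integral of its boundary values. So the claim gives \eqref{e4.7}. By Lemma \ref{l2.2}(i) and Proposition \ref{p4.3}, $P\varphi$ is pluriharmonic, where $\varphi=u|_S$. Hence $u-P\varphi$ is bounded, $g$-harmonic, continuous on $\ov D$ and zero on $S$. Proposition \ref{p2.1}(ii) gives $u=P\varphi$.

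To prove (iii), let $\eta_\pm$ be as in \eqref{e1.4}. They are linearly independent, because the extreme vectors span $V$. Let $g_0$ be the Bergman metric. Let $\Pi$ be the $g_0$-orthogonal projection of $\C^n$ onto $\ker\eta_+\cap\ker\eta_-$, and define
\[
|X|_g^2=|\Pi X|_{g_0}^2+|\lambda_+|^2+|\lambda_-|^2,\qquad\lambda_\pm=\frac{\eta_\pm(X)}{\eta_\pm(y)}.
\]
This metric is invariant under \eqref{e1.1} and \eqref{e1.2}. Since $|\lambda_\pm|\le\|X\|_p$, we have $g\le Cg_0$.

For the opposite inequality, use \eqref{e1.4} to write $y=y_++y_-$ with $y_\pm\in\ov\Omega$ and $\eta_\mp(y_\pm)=0$. The vector $X'=\lambda_+y_++\lambda_-y_-$ satisfies $\eta_\pm(X')=\eta_\pm(X)$ and $\|X'\|_p\le\max|\lambda_\pm|$. Hence
\[
|X-\Pi X|_{g_0}\le|X'|_{g_0}\le C\max|\lambda_\pm|,
\]
and $g_0\le Cg$. So $g$ is admissible.

By construction, the differentials of $\eta_+(z)$ and $\eta_-(z)$ are $g$-orthogonal. Therefore
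\begin{equation}\label{e4.10}
u=\frac{1}{\big(\eta_+(z)+i\big)\,\ov{\big(\eta_-(z)+i\big)}}
\end{equation}
is $g$-harmonic. It is bounded on $D$ and real analytic near $\ov D$, and its complex Hessian vanishes nowhere.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}

\noindent In this section $D$ is homogeneous, and $G$ is the group described before Theorem \ref{t1.3}. Since $G$ is triangular on $V$, every nonzero $G$-invariant subspace of $V^*$ contains an invariant line. If $\eta$ spans such a line, then $\eta\circ h_1$ is a positive multiple of $\eta$ for all $h\in G$, because $G$ is connected. As $G$ is transitive on $\Omega$, we may choose the sign of $\eta$ so that $\eta>0$ on $\Omega$.

\begin{lemma}\label{l5.1}
If $\Omega$ splits, then $V^*$ contains two distinct $G$-invariant lines.
\end{lemma}

\begin{proof}
Let $\eta_\pm$ be as in \eqref{e1.4}, and let $w$ be an extreme vector. The functions $h\mapsto\eta_\pm(h_1w)$ are real analytic on the connected group $G$, and their product is zero. So one of them vanishes identically. Let $\mathcal W_\pm$ be the set of extreme vectors whose orbit is annihilated by $\eta_\pm$. These two sets are $G$-invariant, and together they contain all extreme vectors. The annihilator of $\mathcal W_\pm$ is invariant and contains $\eta_\pm$, so it contains an invariant line. The two lines are distinct, since the extreme vectors span $V$.
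\end{proof}

\begin{lemma}\label{l5.2}
Let $\eta_+,\eta_-$ be positive on $\Omega$ and span distinct $G$-invariant lines. Then the differentials of $\eta_+(z)$ and $\eta_-(z)$ are orthogonal in the Bergman metric at every point of $D$.
\end{lemma}

\begin{proof}
The maps in $N$ have Jacobian $1$. So the Bergman kernel on the diagonal has the form $e^{f(y)}$, and the Bergman metric is
\[
|(v,0)+Z_e|^2=\tfrac14f''(y)(v,\bar v)+Q_y(e,e),\qquad Q_y=-f'(y)\circ\Phi.
\]
Put $A_\pm=\eta_\pm\circ\Phi$. These are positive semidefinite Hermitian forms on $E$. The differential of $\eta_\pm(z)$ takes the value $\eta_\pm(v)+2iA_\pm(e,\zeta)$ on $(v,0)+Z_e$. It therefore suffices to prove two things: that $\eta_+$ and $\eta_-$ are orthogonal with respect to $f''$, and that, as matrices, $A_+Q_y^{-1}A_-=0$.

For $h\in G$ the function $f\circ h_1-f$ is constant. So $f'$, $f''$ and the one-forms $\alpha_\pm=\eta_\pm/\eta_\pm(y)$ on $\Omega$ are $G$-invariant. By transitivity, the $f''$-inner products
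\[
\kappa=\langle\alpha_+,\alpha_-\rangle,\qquad c_\pm=\langle\alpha_\pm,\alpha_\pm\rangle
\]
are constant. Define $X_\pm(y)\in V$ by $f''(X_\pm,\cdot)=\alpha_\pm$. The derivative of $\alpha_\pm$ in a direction $v$ is $-\alpha_\pm(v)\alpha_\pm$. Differentiating $\kappa$ along $X_+$, and $c_+$ along $X_-$, we get
\[
0=-c_+\kappa-\kappa^2-f'''(X_+,X_+,X_-),\qquad0=-2c_+\kappa-f'''(X_-,X_+,X_+).
\]
Hence $\kappa(c_+-\kappa)=0$, and by symmetry $\kappa(c_--\kappa)=0$. If $\kappa\ne0$, then $|\alpha_+-\alpha_-|^2=c_++c_--2\kappa=0$, which contradicts the independence of $\eta_\pm$. So $\kappa=0$.

If $m\ge1$, the function $\tr(Q_y^{-1}A_-)/\eta_-(y)$ is also $G$-invariant, hence constant. Along $X_+$, the derivative of $Q_y$ is $-A_+/\eta_+(y)$, and that of $\eta_-(y)$ is $\kappa\,\eta_-(y)=0$. Thus
\[
\tr(Q_y^{-1}A_+Q_y^{-1}A_-)=0.
\]
Since $A_\pm$ are positive semidefinite, this implies $A_+Q_y^{-1}A_-=0$.
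\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Lemma \ref{l5.1} shows that (iii) implies (ii). Theorem \ref{t1.2}(i) shows that (ii) implies (i). There is always at least one invariant line. If there are two, then by Lemma \ref{l5.2} the function \eqref{e4.10} is Bergman-harmonic, and so (i) fails. Hence (i) implies (iii).
\end{proof}

\section{Remarks on the Vinberg Cones and on Symmetric Domains}

\noindent\textbf{First}, consider the two nonsymmetric homogeneous cones of Vinberg \cite{Vi} in $\R^5$:
\begin{align*}
\Omega_1&=\{y:\ y_1>0,\ y_2>0,\ y_3>y_4^2/y_1+y_5^2/y_2\},\\
\Omega_2&=\{y:\ y_3>0,\ y_1y_3>y_4^2,\ y_2y_3>y_5^2\}.
\end{align*}
They are dual to each other, and the tubes over them are irreducible homogeneous domains.

The cone $\Omega_1$ consists of the positive definite $3\times3$ matrices with diagonal $(y_1,y_2,y_3)$ whose $(1,2)$, $(1,3)$ and $(2,3)$ entries are $0$, $y_4$ and $y_5$. The group $G$ acts by $y\mapsto hyh^t$, where $h$ is lower triangular with positive diagonal and $h_{21}=0$. The forms $y_1$ and $y_2$ span invariant lines.

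The cone $\Omega_2$ has the extreme vectors $(s^2,t^2,1,s,t)$, $s,t\in\R$. A product of two nonzero linear forms cannot vanish on all of them, so $\Omega_2$ does not split. Lemma \ref{l5.2} and Theorem \ref{t1.2}(ii) now give the following.

\begin{corollary}
On $\R^5+i\Omega_1$ the bounded function $(z_1+i)^{-1}(\bar z_2-i)^{-1}$ is Bergman-harmonic and smooth up to the boundary, but not pluriharmonic. On $\R^5+i\Omega_2$ every bounded Bergman-harmonic function which is $C^1$ up to the boundary is pluriharmonic.
\end{corollary}

The counterexample also exists in a bounded realization. Choose the basis $(\eta_l)$ in $\Omega_1^*$ with $\eta_1=y_1$ and $\eta_2=y_2$. In the bounded coordinates $w_l=(\eta_l(z)+i)^{-1}$ the function is the polynomial $w_1\bar w_2$.

\medskip

\noindent\textbf{Second}, let $\mathcal D$ be an irreducible bounded symmetric domain of tube type, in its Harish-Chandra realization. The inverse Cayley transform maps a tube $D=V+i\Omega$ onto $\mathcal D$ and is holomorphic near $\ov D$. The extreme vectors of $\ov\Omega$ form one orbit of a connected Lie group \cite{FK}. By the analyticity argument of Lemma \ref{l5.1}, $\Omega$ does not split. So Theorem \ref{t1.2}(ii) applies.

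\begin{corollary}
Let $g$ be any Hermitian metric on $\mathcal D$ which is bounded above and below by positive multiples of the Bergman metric. Then every $g$-harmonic function in $C^1(\ov{\mathcal D})$ is pluriharmonic.
\end{corollary}

This covers $\mathbf I(n,n)$, $\mathbf{II}(n)$, $\mathbf{III}(2k)$, $\mathbf{IV}(n)$ for $n\ge3$, and the exceptional domain of dimension $27$. In particular, the smoothness assumptions of \cite[Theorem 1.2]{CL} are not sharp for domains of tube type and rank at least two. The counterexample of Graham and Lee \cite{GL} shows that on $B_n$, $n\ge3$, there is no such independence of the metric.

\medskip

\noindent\textbf{Finally}, the freedom in the choice of $g$ gives a nonlinear statement.

\begin{corollary}
Let $D$ be a tube domain over a cone which does not split. Let $g_0$ and $g_1$ be uniform K\"ahler metrics on $D$ with the same volume form. If $g_1=g_0+(u_{j\bar k})$ for a bounded real function $u\in C^2(D)\cap C^1(\ov D)$, then $g_1=g_0$.
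\end{corollary}

\begin{proof}
Let $g_t=(1-t)g_0+tg_1$, and define $g$ by $g^{-1}=\int_0^1g_t^{-1}dt$. Then $g$ is uniform, and $\Delta_gu=\log\det g_1-\log\det g_0=0$. By Theorem \ref{t1.2}(ii), $u$ is pluriharmonic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDHJ} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki and P. Jaming, \emph{Maximum boundary regularity of bounded Hua-harmonic functions on tube domains}, J. Geom. Anal. 14 (2004); arXiv:math/0402030.

\bibitem{CL} R.-Y. Chen and S.-Y. Li, \emph{Graham theorem on bounded symmetric domains}, arXiv:1708.03434.

\bibitem{CLiu} R.-Y. Chen and S. Liu, \emph{Boundary rigidity of line-bundle Shilov--Poisson transforms on bounded symmetric domains}, arXiv:2610.08039.

\bibitem{DHMP} E. Damek, A. Hulanicki, D. M\"uller and M. Peloso, \emph{Pluriharmonic $H^2$ functions on symmetric irreducible Siegel domains}, Geom. Funct. Anal. 10 (2000), 1090--1117.

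\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Gr} C. R. Graham, \emph{The Dirichlet problem for the Bergman Laplacian. I}, Comm. Partial Differential Equations 8 (1983), 433--476.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains}, Duke Math. J. 57 (1988), 697--720.

\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem{KMO} W. Kaup, Y. Matsushima and T. Ochiai, \emph{On the automorphisms and equivalences of generalized Siegel domains}, Amer. J. Math. 92 (1970), 475--498.

\bibitem{LS} S.-Y. Li and E. Simon, \emph{Boundary behavior of harmonic functions in metrics of Bergman type on the polydisc}, Amer. J. Math. 124 (2002), 1045--1057.

\bibitem{LW} S.-Y. Li and D. Wei, \emph{On the rigidity theorem for harmonic functions in K\"ahler metric of Bergman type}, Sci. China Math. 53 (2010), 779--790.

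\bibitem{NA} N. Nikolov and L. Andreev, \emph{Boundary behavior of the squeezing functions of $\C$-convex domains and plane domains}, Internat. J. Math. 28 (2017), 1750031.

\bibitem{NPZ} N. Nikolov, P. Pflug and W. Zwonek, \emph{Estimates for invariant metrics on $\C$-convex domains}, Trans. Amer. Math. Soc. 363 (2011), 6245--6256.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Ru} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Tr} B. Trojan, \emph{Poisson kernels and pluriharmonic $H^2$ functions on homogeneous Siegel domains}, J. Lie Theory 12 (2002), 217--243.

\bibitem{Vi} E. B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. 12 (1963), 340--403.

\bibitem{VGP} E. B. Vinberg, S. G. Gindikin and I. I. Pyatetskii-Shapiro, \emph{Classification and canonical realization of complex bounded homogeneous domains}, Trans. Moscow Math. Soc. 12 (1963), 404--437.

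\bibitem{Xi} M. Xiao, \emph{Bergman-harmonic functions on classical domains}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Ye} S.-K. Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. 221 (2009), 547--569.

\end{thebibliography}

\end{document}
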